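\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\theoremstyle{definition}
\newtheorem{mydef}[prop]{Definition}
\newtheorem{ques}[prop]{Question}

\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\spn}{span}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\X{\mathcal{X}}
\newcommand\h{\mathfrak{h}}
\newcommand\n{\mathfrak{n}}

\begin{document}
\title{Minimal sets of affine groups and the Danzer--Gowers problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Danzer sets, Chabauty--Fell topology, Minimal sets, Null cone, Cut-and-project sets}
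\subjclass[2020]{Primary: 37B05, Secondary: 52C23, 22E40, 11H50}

\begin{abstract}
We address two questions of Solan, Solomon and Weiss on affine groups acting on the space of closed subsets of $\R^d$. For $d\le 3$ and any connected Lie subgroup $H$ of $\SL_d(\R)$, we prove that $\{\varnothing\}$ and $\{\R^d\}$ are the only minimal sets of $H\ltimes\R^d$ if and only if the null cone
$$\{v\in\R^d : 0\in\overline{Hv}\}$$
has an interior point. We obtain the same criterion for several families of groups in all dimensions. We also show that Gowers' form of the Danzer problem has a solution for every orthogonal group. For indefinite forms in $d\ge5$ variables, this gives a negative answer to their question on cocompact lattices.
\end{abstract}

\maketitle

\section{Introduction}
Many problems in discrete geometry ask for a set of points that is evenly spread with respect to a given family of test sets. The best known is the problem of Danzer: does some set of bounded density meet all convex bodies of volume one in $\R^d$? For work on this problem see \cite{BW71,SS16,SW16}. Gowers \cite{Gow00} asked whether one can even have
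\begin{equation}\label{eqn:gowers}
1\le \#(Y\cap K)\le C
\end{equation}
for a fixed set $Y$, a fixed constant $C$ and all such bodies $K$. Solan, Solomon and Weiss \cite{SSW17} showed that this is impossible for $d\ge2$. They considered the compact space $\X$ of closed subsets of $\R^d$ with the Chabauty--Fell topology, and proved that the only minimal sets of $G=\SL_d(\R)\ltimes\R^d$ in $\X$ are the fixed points $\{\varnothing\}$ and $\{\R^d\}$. In \cite[\S5.1, \S5.2]{SSW17} they raised the following questions.
\begin{itemize}
\item[(1)] Which subgroups of $G$ have no minimal sets other than these two?
\item[(2)] Suppose that \eqref{eqn:gowers} holds for all $K$ in a collection on which a subgroup of $G$ acts transitively. Must this subgroup admit a cocompact lattice?
\end{itemize}

We study the first question for connected groups that contain all translations. Let $H$ be a connected Lie subgroup of $\SL_d(\R)$, not necessarily closed. Its \emph{null cone} is
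$$\mathcal N_H:=\{v\in\R^d: 0\in\overline{Hv}\}.$$
We call $H$ \emph{reductive} if it is the identity component of the group of real points of a reductive algebraic subgroup of $\SL_d$ defined over $\R$.

\begin{mydef}
The group $H$ has \emph{property (D)} if $\{\varnothing\}$ and $\{\R^d\}$ are the only minimal sets of $H\ltimes\R^d$ in $\X$.
\end{mydef}

According to \cite[\S5.1]{SSW17}, property (D) holds when $H$ contains a nontrivial one parameter diagonal group together with its full expanding horospherical subgroup in $\SL_d(\R)$. It fails for the diagonal group, because lattices coming from totally real fields satisfy \eqref{eqn:gowers} for aligned boxes \cite{SS16}, \cite[\S5.2]{SSW17}. We prove the following.

\begin{thm}\label{thm:main}
Let $H$ be a connected Lie subgroup of $\SL_d(\R)$.
\begin{itemize}
\item[(i)] If $d\le3$, then $H$ has property (D) if and only if $\mathcal N_H$ has an interior point.
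\item[(ii)] For any $d$, if $H$ has an open orbit in $\R^d$, or if $H$ is reductive and has no nonconstant invariant polynomial, then $H$ has property (D).
\item[(iii)] For any $d$, if $H$ is nilpotent or preserves a nonzero quadratic form, then $H$ does not have property (D).
\end{itemize}
\end{thm}

The null cone has an interior point in case (ii) and has none in case (iii), so both agree with the criterion in (i). The same is true of the following families.

\begin{cor}\label{cor:classical}
\begin{itemize}
\item[(i)] Let $\SL_n(\R)$, $n\ge2$, act on the sum of $a$ copies of $\R^n$ and $b$ copies of its dual, where $a+b\ge1$. Property (D) holds if and only if $ab=0$ and $a+b<n$.
\item[(ii)] Let $\Sp_{2n}(\R)$ act on the sum of $a\ge1$ copies of $\R^{2n}$. Property (D) holds if and only if $a=1$.
\item[(iii)] Let $\SL_a(\R)\times\SL_b(\R)$ act on $a\times b$ matrices. Property (D) holds if and only if $a\ne b$.
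\end{itemize}
\end{cor}

We turn to the second question. The bounds \eqref{eqn:gowers} pass to subcollections, so one can shrink the acting group at will. A meaningful counterexample should therefore persist when the group is enlarged, and ours does. For a nondegenerate quadratic form $q$ on $\R^d$, let $\mathcal R_q$ be the orbit of the Euclidean ball of volume one under $\SO(q)^\circ\ltimes\R^d$.

\begin{thm}\label{thm:gowers}
For every nondegenerate $q$ there are $Y\subset\R^d$ and $C>0$ such that \eqref{eqn:gowers} holds for all $K\in\mathcal R_q$. If $q$ is indefinite and $d\ge5$, then a closed subgroup of $G$ which acts transitively on $\mathcal R_q$, or which contains $\SO(q)^\circ\ltimes\R^d$, has no cocompact lattice.
\end{thm}

The set $Y$ is a cut-and-project set. In contrast, no cut-and-project set meets all convex bodies of a given volume \cite{SW16}. Point sets with infinite groups of Lorentz symmetries also occur in mathematical physics, see e.g. \cite{SA14,BM26}.

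Theorem~\ref{thm:main} falls short of a complete answer to question (1). We do not treat groups that are disconnected or do not contain all translations, and for $d\ge4$ our two criteria leave a gap. In particular we cannot decide the following case, in which the null cone is the zero set of the discriminant.

\begin{ques}
Does $\SL_2(\R)$, acting on the space of real binary cubic forms, have property (D)?
\end{ques}

Our proof of property (D) adapts the argument of \cite[\S3]{SSW17}, where space is filled one subspace at a time. In the other direction we use admissible lattices from the geometry of numbers, together with their preimages under nowhere differentiable maps. The general tools are collected in \S~\ref{sec:aux}. We prove Theorem~\ref{thm:main} and Corollary~\ref{cor:classical} in \S~\ref{sec:main}, and Theorem~\ref{thm:gowers} in \S~\ref{sec:gowers}.

\section{Auxiliary results}\label{sec:aux}

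We will pass to quotient spaces, on which the action need not preserve volume. So let $V\ne0$ be a finite dimensional normed real vector space and let $H$ be a subgroup of $\GL(V)$. We write $B(v,r)$ for open balls and put $B(r)=B(0,r)$. The space $\X$ of closed subsets of $V$ is compact and metrizable. A sequence $Z_n$ converges to $Z$ exactly when each point of $Z$ is a limit of points $z_n\in Z_n$, and each limit of such points along a subsequence lies in $Z$.

We call a closed set $F\subset V$ \emph{$H$-uniform} if there are $0<r<R$ such that, for all $h\in H$ and $v\in V$, the set $v+hB(R)$ meets $F$ and contains a translate of $hB(r)$ which misses $F$. We call $Y\subset V$ a \emph{Gowers set for $H$} if there are $R,C$ such that
$$1\le\#\big(Y\cap(v+hB(R))\big)\le C\quad\text{for all } h\in H,\ v\in V.$$
Neither notion depends on the norm, and a Gowers set for $H$ is $H$-uniform.

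\begin{lem}\label{lem:uniform}
Let $\pi:V\to V'$ be a surjective $H$-equivariant linear map. If $V'$ contains an $H$-uniform set, then $H\ltimes V$ has a minimal set in $\X$ other than $\{\varnothing\}$ and $\{V\}$.
\end{lem}

\begin{proof}
Give $V'$ the quotient norm, so that $\pi(v+hB(r))=\pi(v)+hB(r)$. Then the preimage $F$ of an $H$-uniform set is $H$-uniform, say with constants $r,R$. Every set in the orbit of $F$ meets $\overline{B(R)}$ and misses an open ball of radius $r$ with center in $\overline{B(R)}$. Both conditions are closed in $\X$. Hence the orbit closure of $F$ contains neither $\varnothing$ nor $V$, and any minimal set inside it will do.
\end{proof}

Now let $H$ be a connected Lie subgroup of $\SL(V)$ with Lie algebra $\h$. For $X\in\h$ let $V^-(X)$ be the space of all $v$ with $e^{tX}v\to0$ as $t\to+\infty$. We consider the condition
\begin{equation}\tag{E}
\h v+V^-(X)=V\quad\text{for some } X\in\h \text{ and } v\in V^-(X).
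\end{equation}

\begin{prop}\label{prop:E}
If $H$ satisfies {\rm(E)}, then $\mathcal N_H$ has an interior point and $H$ has property (D).
\end{prop}

We deduce Proposition~\ref{prop:E} from the next lemma. It is the induction of \cite[\S3.1]{SSW17}, carried out for an arbitrary unipotent group.

\begin{lem}\label{lem:fill}
Let $U\subset\GL(V)$ be a connected unipotent group fixing a vector $w\ne0$. Let $\Omega\subset\X$ be nonempty, compact and invariant under $U\ltimes V$. Suppose that for all $Z\in\Omega$ and $p\in\R w$, some member of $\overline{UZ}\subset\X$ contains $p$. Then $V\in\Omega$.
\end{lem}

\begin{proof}
By Engel's theorem there is a full flag $0=W_0\subset W_1=\R w\subset\dots\subset W_d=V$ with $(u-1)W_{j+1}\subset W_j$ for all $u\in U$. Put $U_j=U\ltimes W_j$. For $0\le j<d$ consider the statements
\begin{itemize}
\item[$(A_j)$] for all $Z\in\Omega$ and $p\in W_{j+1}$, some member of $\overline{U_jZ}$ contains $p+W_j$;
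\item[$(B_j)$] for all $Z\in\Omega$, some member of $\overline{U_jZ}$ contains $W_{j+1}$.
\end{itemize}
The hypothesis is $(A_0)$, and $(B_{d-1})$ gives the conclusion.

Assume $(A_j)$. The group $U_j$ preserves each coset of $W_j$ in $W_{j+1}$. So if a closed set contains such a coset, then every member of its $U_j$-orbit closure does too. Let $p_1,p_2,\dots$ be dense in $W_{j+1}$. Starting from $Z_0=Z$, choose $Z_i\in\overline{U_jZ_{i-1}}$ containing $p_i+W_j$. Then $Z_i$ lies in $\overline{U_jZ}$ and contains $p_1,\dots,p_i$. Any limit point of $(Z_i)$ contains $W_{j+1}$, which proves $(B_j)$.

Assume $(B_j)$ with $j+1<d$, and let $p\in W_{j+2}$. There are $g_n\in U_j$ such that $g_n(Z-p)$ converges to a set containing $W_{j+1}$. The maps $x\mapsto g_n(x-p)+p$ belong to $U_{j+1}$, because $p-up\in W_{j+1}$ for $u\in U$. The images of $Z$ under these maps converge to a set containing $p+W_{j+1}$. This proves $(A_{j+1})$.
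\end{proof}

\begin{remark}\label{rem:E}
We record two situations in which (E) holds.

(a) The orbit of some $v$ is open. Then $\h v=V$, so $Xv=-v$ for some $X\in\h$, and $v\in V^-(X)$.

(b) There are an invariant line $L$, an element $N\in\h$ with $NV=L$ and $NL=0$, and an element $X\in\h$ whose eigenvalues on $V/L$ have negative real parts. Then $V^-(X)+L=V$. Hence some $v\in V^-(X)$ has $Nv\ne0$, and $L\subset\h v$.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:E}]
Let $X,v$ be as in (E), and write $a_t=e^{tX}$ and $V^-=V^-(X)$. Decompose $V=\bigoplus V_\lambda$ and $\h=\bigoplus\h_\mu$ according to the real parts of the eigenvalues of $X$ and ${\rm ad}\,X$. Then $\h_\mu V_\lambda\subset V_{\lambda+\mu}$ and $V^-=\bigoplus_{\lambda<0}V_\lambda$. Condition (E) forces $V^-\ne0$. As $X$ has trace zero, the largest $\lambda$ that occurs is positive. Call it $\lambda_0$ and fix a nonzero $w\in V_{\lambda_0}$.

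The subalgebra $\mathfrak u=\bigoplus_{\mu>0}\h_\mu$ consists of nilpotent operators. Thus $U=\exp\mathfrak u$ is a connected unipotent subgroup of $H$. It is normalized by $a_t$ and fixes $V_{\lambda_0}$ pointwise. For $\mu\le0$ we have $\h_\mu v\subset V^-$, so (E) gives $\mathfrak uv+V^-=V$. In other words, the map $(u,y)\mapsto uy$ from $U\times V^-$ to $V$ is a submersion at $(1,v)$. Hence for some $\delta>0$,
\begin{equation}\label{eqn:open}
B(v,\delta)\subset U\big(V^-\cap B(v,1)\big).
\end{equation}
The right hand side lies in $\mathcal N_H$, which proves the first assertion.

Let $\Omega\ne\{\varnothing\}$ be a minimal set of $H\ltimes V$. Then $\varnothing\notin\Omega$. By compactness and translation invariance there is $R$ such that every member of $\Omega$ meets every ball of radius $R$. Dilating \eqref{eqn:open}, we find $v_0\in V$ and a bounded set $D\subset V^-$ with $B(v_0,R+1)\subset UD$.

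Fix $Z\in\Omega$ and $p\in\R w$. For large $t$ we have $\|a_{-t}p\|<1$. Since $a_{-t}Z\in\Omega$, there is $z_t\in Z$ with $a_{-t}z_t\in B(v_0,R)$. Therefore
$$u_t(a_{-t}z_t-a_{-t}p)=y_t\quad\text{for some } u_t\in U,\ y_t\in D.$$
As $u_t$ fixes $a_{-t}p$, we obtain
$$(a_tu_ta_{-t})z_t=p+a_ty_t\longrightarrow p\qquad(t\to+\infty).$$
The elements $a_tu_ta_{-t}$ lie in $U$, so some member of $\overline{UZ}$ contains $p$. Lemma~\ref{lem:fill} yields $V\in\Omega$, and hence $\Omega=\{V\}$.
\end{proof}

Our source of Gowers sets is the following cut-and-project construction.

\begin{prop}\label{prop:lattice}
Let $H\subset\GL(V)$ preserve volume, let $V'$ be another finite dimensional space, possibly zero, and let $\Lambda$ be a lattice in $V\times V'$. Suppose that
$$\inf\{\|(hx,x')\| : h\in H,\ (x,x')\in\Lambda\setminus\{0\}\}>0.$$
Then $Y=\{x:(x,x')\in\Lambda,\ \|x'\|<R\}$ is a Gowers set for $H$ when $R$ is large.
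\end{prop}

\begin{proof}
We use Euclidean norms. The lattices $\Lambda_h=\{(h^{-1}x,x'):(x,x')\in\Lambda\}$ have the same covolume, and their nonzero vectors are bounded away from $0$. By Minkowski's second theorem their covering radii are less than some $R$ independent of $h$. A point of $\Lambda_h$ within $R$ of $(h^{-1}v,0)$ gives a point of $Y$ in $v+hB(R)$. Conversely, each point of $Y\cap(v+hB(R))$ comes from a point of $\Lambda_h$ within $2R$ of $(h^{-1}v,0)$. The number of these is bounded, since the lattices $\Lambda_h$ are uniformly separated.
\end{proof}

The three lattices below are classical. The quadratic form in (a) is the standard source of cocompact lattices in orthogonal groups, see \cite{Bor63}.

\begin{lem}\label{lem:examples}
Gowers sets exist for the following groups:
\begin{itemize}
\item[(a)] the orthogonal group of a nondegenerate real quadratic form;
\item[(b)] $\SL_n(\R)\times\SL_n(\R)$, acting on $n\times n$ matrices;
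\item[(c)] the diagonal subgroup of $\SL_k(\R)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) In suitable coordinates the form is
$$q(x)=x_1^2+\dots+x_p^2-\sqrt2\,(x_{p+1}^2+\dots+x_d^2).$$
Let $\sigma$ be the Galois conjugation of $\Q(\sqrt2)$. The conjugate form $q^\sigma$ is positive definite, and $\Lambda=\{(x,x^\sigma):x\in\Z[\sqrt2]^d\}$ is a lattice in $\R^d\times\R^d$. For $x\ne0$ the algebraic integer $q(x)$ has the nonzero conjugate $q^\sigma(x^\sigma)$, so its norm is a nonzero integer. If $h$ preserves $q$, then
$$1\le|q(hx)|\,q^\sigma(x^\sigma)\le2\|hx\|^2\|x^\sigma\|^2.$$
Thus Proposition~\ref{prop:lattice} applies.

(b) Take a central division algebra of degree $n$ over $\Q$ that splits over $\R$. An order in it is a lattice $\Lambda$ in the space of real $n\times n$ matrices. On $\Lambda\setminus\{0\}$ the determinant is the reduced norm, so it is a nonzero integer. The determinant is invariant, and we apply Proposition~\ref{prop:lattice} with $V'=0$.

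(c) We argue in the same way with the ring of integers of a totally real field of degree $k$ and the product of the coordinates.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Throughout this section $V=\R^d$ and $H$ is a connected Lie subgroup of $\SL(V)$. Besides (E), we consider two further conditions.
\begin{itemize}
\item[(Q)] $H$ preserves a nonzero quadratic form.
\item[(T)] There is a surjective equivariant linear map
$$(\pi_1,\dots,\pi_k):V\to V_1\oplus\dots\oplus V_k,\qquad k\ge1,$$
where each $V_i$ is a nonzero Euclidean space on which $h\in H$ acts by a similarity of ratio $\rho_i(h)$, and there are real numbers $m_i>0$ with $\prod_i\rho_i(h)^{m_i}=1$ for all $h\in H$.
\end{itemize}
An invariant nonzero linear form gives (Q) by squaring. We will derive Theorem~\ref{thm:main} from the next two statements.

\begin{thm}\label{thm:tri}
If $d\le3$, then $H$ satisfies one of {\rm(E)}, {\rm(Q)} and {\rm(T)}.
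\end{thm}

\begin{prop}\label{prop:QT}
If $H$ satisfies {\rm(Q)} or {\rm(T)}, then $\mathcal N_H$ has no interior point and $H$ does not have property (D). Every nilpotent $H$ satisfies {\rm(T)}.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) follows from Theorem~\ref{thm:tri} and Propositions~\ref{prop:E} and~\ref{prop:QT}. Part (iii) is contained in Proposition~\ref{prop:QT}. For part (ii) it is enough to verify (E), and Remark~\ref{rem:E}(a) does this when there is an open orbit.

Suppose that $H=\mathbf H(\R)^\circ$ with $\mathbf H$ connected and reductive, and that all invariant polynomials are constant. Invariant polynomials separate disjoint closed invariant subvarieties of $\C^d$. Hence the closure of every $\mathbf H(\C)$-orbit contains $0$. We use the Hilbert--Mumford criterion over a perfect field \cite{Kem78}: if $v\in\R^d$ and $0\in\overline{\mathbf H(\C)v}$, then there is a cocharacter $\lambda$ of $\mathbf H$ defined over $\R$ such that $\lambda(s)v\to0$ as $s\to0$. Maximal $\R$-split tori are conjugate under $\mathbf H(\R)$, which has finitely many components. So these cocharacters fall into countably many $H$-conjugacy classes. Consequently there are $X_1,X_2,\dots\in\h$ with
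$$V=\bigcup_i H\,V^-(X_i).$$
One of these sets has positive measure. By Sard's theorem the map $(h,y)\mapsto hy$ on the corresponding space $H\times V^-(X_i)$ is a submersion at some point. By equivariance we may take this point to be of the form $(1,v)$. This says that $\h v+V^-(X_i)=V$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classical}]
In each case where property (D) is asserted there is an open orbit. It consists of the linearly independent tuples in (i), the nonzero vectors in (ii), and the matrices of full rank in (iii). If $ab\ne0$ in (i), or $a\ge2$ in (ii), then the pairing between two of the summands is an invariant quadratic form. In the remaining cases the space of square matrices is a quotient of the representation, and we apply Lemma~\ref{lem:examples}(b) and Lemma~\ref{lem:uniform}.
\end{proof}

We now prove Proposition~\ref{prop:QT}. The quotient action in (T) need not preserve volume, so lattices cannot be used directly. We correct the exponents by means of a two-sided version of the nowhere differentiable functions of Takagi and Knopp.

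\begin{lem}\label{lem:takagi}
For each $\alpha\in(0,1)$ there are a continuous function $f:\R\to\R$ and constants $c_1,c_2>0$ such that, for every interval $I$ of any length $\rho>0$, the interval $f(I)$ has length between $c_1\rho^\alpha$ and $c_2\rho^\alpha$.
\end{lem}

\begin{proof}
Let $\tau(x)$ be the distance from $x$ to $\Z$. Choose an even integer $b$ with $b^{1-\alpha}\ge3$ and put
$$f(x)=\sum_{j\in\Z}b^{-j\alpha}\tau(b^jx).$$
The series converges, and
$$|f(x)-f(y)|\le\sum_{j\in\Z}b^{-j\alpha}\min(1,b^j|x-y|)\le c_2|x-y|^\alpha.$$
Choose $n\in\Z$ with $b^{-n}<\rho\le b^{1-n}$. Then $I$ contains two consecutive multiples $x,y$ of $b^{-n}/2$. The terms with $j>n$ vanish at both points. The terms with $j=n$ differ by exactly $b^{-n\alpha}/2$. The terms with $j<n$ contribute at most
$$\frac{b^{-n\alpha}}2\sum_{l\ge1}b^{-l(1-\alpha)}\le\frac{b^{-n\alpha}}4$$
to the difference. Hence $|f(x)-f(y)|\ge b^{-n\alpha}/4\ge(\rho/b)^\alpha/4$.
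\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:QT}]
Suppose that $H$ preserves a nonzero quadratic form $q$. Then $q$ vanishes on $\mathcal N_H$, so $\mathcal N_H$ has no interior point. The radical of $q$ is invariant, and $H$ preserves a nondegenerate form on the quotient by it. By Lemma~\ref{lem:examples}(a) and Lemma~\ref{lem:uniform}, property (D) fails.

Suppose next that (T) holds. The continuous invariant function $\prod_i\|\pi_iv\|^{m_i}$ vanishes on $\mathcal N_H$, so $\mathcal N_H$ lies in a finite union of proper subspaces. By Lemma~\ref{lem:uniform} it remains to find an $H$-uniform set in $V_1\oplus\dots\oplus V_k$. On this space we use the maximum of the norms of the components.

Multiplying the $m_i$ by a common factor, we assume that $m_i<1$ for all $i$. Let $f_i:V_i\to\R$ be a coordinate function followed by the function of Lemma~\ref{lem:takagi} with $\alpha=m_i$. There are $c_1,c_2>0$ such that $f_i$ maps every ball of radius $\rho$ onto an interval of length between $c_1\rho^{m_i}$ and $c_2\rho^{m_i}$. Let $\Lambda\subset\R^k$ be the Gowers set of Lemma~\ref{lem:examples}(c), and define
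$$\Phi(v_1,\dots,v_k)=(f_1(v_1),\dots,f_k(v_k)),\qquad F=\Phi^{-1}(\Lambda).$$
The set $F$ is closed. Fix $h$ and $v$, and write $\rho_i=\rho_i(h)$ and $m=\sum_im_i$. The set $v+hB(R)$ is a product of balls of radii $R\rho_i$. Its image $P$ under $\Phi$ is therefore an aligned box, whose $i$th side lies between $c_1(R\rho_i)^{m_i}$ and $c_2(R\rho_i)^{m_i}$. Since $\prod_i\rho_i^{m_i}=1$, we have
$$c_1^kR^m\le{\rm vol}(P)\le c_2^kR^m.$$
So we can fix $R$ and then an integer $M$, both independent of $h$ and $v$, such that $1\le\#(\Lambda\cap P)\le M$. In particular $F$ meets $v+hB(R)$.

Cut $P$ into $M+1$ congruent slabs. One of them has no point of $\Lambda$ in its interior. Let $y$ be its center, and choose $x\in v+hB(R)$ with $\Phi(x)=y$. The box
$$\Big\{z\in\R^k:|z_i-y_i|<\frac{c_1(R\rho_i)^{m_i}}{2M+2}\text{ for all } i\Big\}$$
misses $\Lambda$. It contains $\Phi(x+hB(r))$ as soon as $c_2r^{m_i}<c_1R^{m_i}/(2M+2)$ for all $i$, and this condition does not involve $h$ or $v$. For such $r$ the set $x+hB(r)\subset v+hB(R+r)$ misses $F$. Thus $F$ is $H$-uniform.

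Finally, let $H$ be nilpotent. Then $V\otimes\C$ is the direct sum of its generalized weight spaces, and by Lie's theorem each of these has a one dimensional quotient. So for each weight $\chi:H\to\C^*$ there is a nonzero real linear map $\pi:V\to\C$ with $\pi(hv)=\chi(h)\pi(v)$. Let $\rho_1,\dots,\rho_k$ be the distinct functions among the $|\chi|$. For each $i$ choose one such map $\pi_i$ with $|\chi|=\rho_i$, and put $V_i=\pi_i(V)$. Then $h$ acts on $V_i$ by a similarity of ratio $\rho_i(h)$. As $\det h=1$, we have $\prod_i\rho_i(h)^{m_i}=1$, where $m_i$ is the total multiplicity of the weights of modulus $\rho_i$. For some $h\in H$ the numbers $\rho_i(h)$ are distinct, so every invariant subspace of $\bigoplus V_i$ is the sum of its projections to the $V_i$. Hence $(\pi_1,\dots,\pi_k)$ is surjective, and (T) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tri}]
By Remark~\ref{rem:E}(a) and Proposition~\ref{prop:QT}, we may assume that $H$ has no open orbit, is not abelian, and does not satisfy (Q). A nonabelian connected subgroup of $\SL_2(\R)$ contains a conjugate of the connected upper triangular group, and so has an open orbit. Thus $d=3$. We distinguish cases according to the composition factors of $V$.

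\emph{Case 1: $V$ is irreducible.} Then $\h$ is reductive. Since $d$ is odd, its center acts by real scalars, and so is zero. A semisimple subalgebra of $\mathfrak{sl}_3(\R)$ is either the whole algebra or a real form of $\mathfrak{sl}_2(\C)$. The former has an open orbit. The latter preserves a quadratic form in its irreducible three dimensional representation. So this case does not occur.

\emph{Case 2: there is a composition factor $W$ of dimension two.} Let $\bar\h$ be the image of $\h$ in $\mathfrak{gl}(W)$, and let $\n$ be the kernel. Being irreducible, $\bar\h$ is $\mathfrak{sl}(W)$ or $\mathfrak{gl}(W)$, or else it consists of complex scalars for some complex structure on $W$. Elements of $\n$ have trace zero, so they also vanish on the one dimensional factor. Hence $\n$ is a submodule of the two dimensional space of off-diagonal blocks. This module is irreducible, so $\n$ is zero or all of it.

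If $\n=0$, then $\h$ is isomorphic to $\mathfrak{sl}_2(\R)$ or $\mathfrak{gl}_2(\R)$. The isotypic decomposition for $\mathfrak{sl}_2(\R)$ gives an invariant splitting $V=W\oplus\R$. For $\mathfrak{sl}_2(\R)$ there is an invariant linear form, and for $\mathfrak{gl}_2(\R)$ there is an open orbit. So $\dim\n=2$.

If $W$ is a subspace, then $\n v=W$ for $v\notin W$. The action on $V/W$ is nontrivial, as there is no invariant linear form. Thus $\h v=V$, which we have excluded. Hence $W=V/L$ for an invariant line $L$, and $\n v=L$ for $v\notin L$. If $\bar\h\supset\mathfrak{sl}(W)$, there is again an open orbit. So $\bar\h$ consists of complex scalars. They are not all purely imaginary, since (Q) fails. Now (E) holds by Remark~\ref{rem:E}(b).

\emph{Case 3: all composition factors have dimension one.} Then $\h$ is upper triangular in some basis $e_1,e_2,e_3$. The last diagonal entry is not identically zero on $\h$, as there is no invariant linear form. Let $\n$ be the ideal of strictly upper triangular elements of $\h$. It contains $[\h,\h]\ne0$. We claim that $\n V$ is a line. We write $E_{ij}$ for the matrix units.

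Suppose that $\dim\n\ge2$. Then $E_{13}\in\n$, since any subalgebra of the Heisenberg algebra of dimension at least two contains the center. If some element of $\n$ had a nonzero $(2,3)$ entry, we would get $\n e_3=\spn(e_1,e_2)$ and hence $\h e_3=V$. So $\n V=\R e_1$.

Suppose that $\n=\R N$. We must show that $N$ does not have rank two. If it does, then $N$ lies in a copy of $\mathfrak{sl}_2(\R)$ acting irreducibly on $V$. This copy preserves a nonzero quadratic form and contains an element $A$ with $[A,N]=N$. The traceless matrices commuting with $N$ form $\spn(N,N^2)$. Since $\h$ normalizes $\R N$, it lies in $\spn(A,N,N^2)$. Its intersection with $\spn(N,N^2)$ is $\n$, so $\h\subset\spn(N,A+\gamma N^2)$ for some $\gamma\in\R$. Conjugation by $\exp(\gamma N^2/2)$ carries this space to $\spn(N,A)$. Thus (Q) holds, contrary to our assumption. The claim follows.

The line $L=\n V$ is invariant and $\n L=0$. On $V/L$ the algebra $\h$ acts by commuting operators, whose eigenvalues are real linear forms $\beta_1,\beta_2$ on $\h$. If both are negative at some $X\in\h$, then (E) holds by Remark~\ref{rem:E}(b). Otherwise the image of $(\beta_1,\beta_2)$ is a subspace of $\R^2$ that misses the open negative quadrant. Hence
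$$m_1\beta_1+m_2\beta_2=0$$
for some $m_1,m_2\ge0$ that are not both zero. If $\beta_1=\beta_2$, then both vanish and there is an invariant linear form. So $\beta_1\ne\beta_2$, and $V/L$ is a sum of two invariant lines. Neither $\beta_i$ vanishes, again because there is no invariant linear form. Therefore $m_1,m_2>0$, and the map $V\to V/L$ gives (T).
\end{proof}

\section{Proof of Theorem~\ref{thm:gowers}}\label{sec:gowers}

We use three classical results. In the first two, $L$ is a connected semisimple Lie group without compact factors.
\begin{itemize}
\item (Auslander and Wang, see \cite[Ch.~VIII]{Rag72}.) A cocompact lattice in $L\ltimes\R^d$ meets $\R^d$ in a lattice and projects onto a cocompact lattice in $L$.
\item (Borel density, see \cite[Ch.~V]{Rag72}.) In a finite dimensional representation of $L$, a vector fixed by a lattice in $L$ is fixed by $L$.
\item (Meyer, see \cite[Ch.~IV]{Ser73}.) An indefinite rational quadratic form in at least five variables has a nontrivial rational zero.
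\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:gowers}]
A suitable dilate of the Gowers set from Lemma~\ref{lem:examples}(a) satisfies \eqref{eqn:gowers} for all $K\in\mathcal R_q$.

Now let $q$ be indefinite and $d\ge5$, and put $H=\SO(q)^\circ$. The group $G$ acts properly on the space of ellipsoids of volume one, so $\mathcal R_q$ is closed in this space. Its stabilizer $S_q$ is thus a closed subgroup of $G$ containing $H\ltimes\R^d$. A closed subgroup acting transitively on $\mathcal R_q$ is cocompact in $S_q$, because the stabilizer of a ball is compact. A cocompact lattice in it would therefore be a cocompact lattice in $S_q$. So it is enough to consider closed subgroups containing $H\ltimes\R^d$. These have the form $L\ltimes\R^d$ with $L$ closed and $H\subset L\subset\SL_d(\R)$.

The group $H$ acts irreducibly on $\mathfrak{sl}_d(\R)/\mathfrak{so}(q)$, so either $L=\SL_d(\R)$ or $L^\circ=H$. In the second case every element of $L$ sends $q$ to $\pm q$, and $L$ has finitely many components. We may thus assume that $L$ is $\SL_d(\R)$ or $H$. Both groups are connected, simple and noncompact.

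Suppose that $\Gamma$ is a cocompact lattice in $L\ltimes\R^d$. Then $\Lambda=\Gamma\cap\R^d$ is a lattice in $\R^d$. The projection $\Gamma_0$ of $\Gamma$ is a cocompact lattice in $L$ which preserves $\Lambda$. Writing $L=D\Gamma_0$ with $D$ compact, we see that
\begin{equation}\label{eqn:short}
\inf\{\|gx\|:g\in L,\ x\in\Lambda\setminus\{0\}\}>0.
\end{equation}
This is false for $L=\SL_d(\R)$, so $L=H$. By Borel density, the quadratic forms preserved by $\Gamma_0$ are the multiples of $q$. In a basis of $\Lambda$ these forms are the solutions of a system of linear equations with integer coefficients. Hence a nonzero multiple of $q$ is rational on $\Lambda$. By Meyer's theorem $q(x)=0$ for some nonzero $x\in\Lambda$.

Choose an isotropic vector $y$ such that $x,y$ span a hyperbolic plane. The maps which send $x$ to $e^{-t}x$, send $y$ to $e^ty$ and fix the orthogonal complement of this plane belong to $H$. Letting $t\to\infty$ contradicts \eqref{eqn:short}.
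\end{proof}

\end{document}
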